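# The inverse of the Du–Lusztig homomorphism in finite and affine type, and its exact denominator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brunat and Neunhöffer inverted the Du–Lusztig homomorphism Φ for the q-Schur algebra of finite type A. We extend their formula to q-Schur algebras of all finite and affine types, and show that the denominators of Φ⁻¹ divide the least common multiple of the Schur elements of the finite parabolic subalgebras. This bound is sharp. For affine Hecke algebras with equal parameters it is the Poincaré polynomial of the finite Weyl group; the best previous bound, due to Dawydiak, was an unspecified power of that polynomial. The results hold for unequal parameters whenever Lusztig's properties P1–P15 do.

## 1. Setting and results

### 1.1 Hecke algebras

Put $A=\mathbb Z[v^{\pm1}]$, $R=\mathbb C[v^{\pm1}]$ and $K=\mathbb C(v)$. A ring as a subscript denotes extension of scalars.

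Let $(W,S)$ be a finite Coxeter system or an irreducible affine Weyl group, with an integer weight function $L$ that is positive on $S$. Let $H$ be its Hecke algebra over $A$, with $(T_s-v^{L(s)})(T_s+v^{-L(s)})=0$. As in [Lu2], we have the Kazhdan–Lusztig basis $C_w\in T_w+\sum_y v^{-1}\mathbb Z[v^{-1}]T_y$, its structure constants $h_{x,y,z}$, the function $\mathbf a$, the integers $\gamma_{x,y,z}$, the set $\mathcal D$ of distinguished involutions, and the signs $n_d$.

**We assume P1–P15 of [Lu2, 14.2] throughout.** This is the usual hypothesis for defining the asymptotic algebra. It is a theorem for equal parameters and in the quasi-split case [Lu2, Chapters 15–16], and for all parameters in types $\tilde C_2$ and $\tilde G_2$ [GuP]. In those cases our results are unconditional.

The function $\mathbf a$ is bounded and $\mathcal D$ is finite [Lu2, Chapters 13 and 18]. Let $d(z)$ be the element of $\mathcal D$ in the left cell of $z$, and put $\eta_z=n_{d(z)}$. For equal parameters $\eta_z=1$. The asymptotic ring $J$ and Lusztig's homomorphism $\varphi:H\to J_A$ are given by
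$$t_xt_y=\sum_z\gamma_{x,y,z^{-1}}t_z,\qquad \varphi(C_x)=\sum_z\eta_z\,h_{x,d(z),z}\,t_z .$$

Let $\tau$ be the trace with $\tau(T_xT_y)=\delta_{xy,1}$. If $I\subseteq S$ and $W_I$ is finite, the parabolic subalgebra $H_I$ is split semisimple over $K$, and $\tau|_{H_I}=\sum_\chi\chi/c_\chi$ with Schur elements $c_\chi\in R$ [GP]. Define
$$P=\operatorname{lcm}\{c_\chi:\ W_I\text{ finite},\ \chi\in\operatorname{Irr}H_{I,K}\}.$$
As $\operatorname{Aut}(\mathbb C)$ permutes the $c_\chi$, we may take $P\in\mathbb Z[v]$.

Suppose $W$ is affine with finite Weyl group $W_0$, and $L=\ell$. Then, up to a unit,
$$P=P_{W_0}:=\sum_{w\in W_0}v^{2\ell(w)}.$$
Indeed, $c_\chi$ divides $P_{W_I}$ [GP, §9.3]. Next, $P_{W_I}$ divides $P_{W_0}$, because $W_I$ is isomorphic to a reflection subgroup of $W_0$. Finally, $P_{W_0}$ is itself a Schur element.

### 1.2 q-Schur algebras

Fix a finite family $(I_\lambda)$ of subsets of $S$ generating finite groups $W_\lambda$, with longest elements $w_\lambda$. We have $C_{w_\lambda}^2=\pi_\lambda C_{w_\lambda}$, where $\pi_\lambda$ is a unit of $\mathbb Z((v^{-1}))$. Put $\varepsilon_\lambda=C_{w_\lambda}/\pi_\lambda$. The q-Schur algebra is
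$$\mathcal S=\operatorname{End}_H\Big(\bigoplus_\lambda C_{w_\lambda}H\Big)\ \subseteq\ \bigoplus_{\lambda,\mu}\varepsilon_\lambda H_K\varepsilon_\mu .$$
Examples are $H$ itself and the Dipper–James algebra $\mathcal S_q(n,r)$.

Its canonical and standard bases are indexed by triples $b=(\lambda,w,\mu)$ with $w$ longest in $W_\lambda wW_\mu$. They are the following elements of the $(\lambda,\mu)$ block:
$$\theta_b=\pi_\mu^{-1}C_w,\qquad [b]=\pi_\mu^{-1}\sum_{y\in W_\lambda wW_\mu}v^{L(y)-L(w)}T_y .$$
Put $b^t=(\mu,w^{-1},\lambda)$, $d(b)=(\mu,d(w),\mu)$ and $\eta_b=\eta_w$.

Let $e_\lambda=\sum n_dt_d$, summed over those $d\in\mathcal D$ with $sd<d$ for all $s\in I_\lambda$. The asymptotic Schur algebra is $\mathcal J=\bigoplus_{\lambda,\mu} e_\lambda Je_\mu$. Its basis element $t_b$ is $t_w$ placed in the $(\lambda,\mu)$ block. The Du–Lusztig homomorphism is
$$\Phi:\mathcal S\to\mathcal J_A,\qquad \Phi(\theta_c)=\sum_b\eta_b\,f_{c,d(b),b}\,t_b,$$
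where $f$ denotes the structure constants of the basis $(\theta_b)$. See [Du, CLW].

A hat denotes completion: we allow infinite combinations of basis elements whose coefficients lie in $\mathbb Z((v^{-1}))$ and have degrees tending to $-\infty$.

The *standard trace* on $\hat{\mathcal S}$ is $\tau(x)=\sum_\lambda\tau(x_{\lambda\lambda})$. We identify $x\in\hat{\mathcal S}$ with the linear form $h\mapsto\tau(hx)$ on $\mathcal S$, which determines it. The dual basis element $\theta_d^\vee$ is then a coordinate form, and $\theta_b\theta_d^\vee$ is the form $h\mapsto\theta_d^\vee(h\theta_b)$. For finite $W$ we may use any non-degenerate trace on $\mathcal S_K$ in the same way.

### 1.3 Previously known results

* Brunat and Neunhöffer [BN], building on [N], proved for $\mathcal S_q(n,r)$ and any non-degenerate trace that
$$\Phi^{-1}(t_c)=c_\chi^{-1}\,\theta_c\theta_{d(c)}^\vee. \tag{BN}$$
Here $c_\chi$ is the Schur element of the left cell module of $c$. The proof uses the irreducibility of these modules.
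* Cui, Luo and Wang [CLW] constructed $\mathcal J$ and $\Phi$ for all finite and affine Weyl groups with equal parameters.
* For affine Hecke algebras with equal parameters, Dawydiak [Da1] proved that the $T_x$-coefficients of $\varphi^{-1}(t_w)$ have denominators dividing $P_{W_0}^{\,N}$ for **some** $N$ depending on $W$. He also showed that the denominator $P_{W_0}$ occurs. The bound is used in this form in [Da2]. The case of unequal parameters is left open in [Da1, §1.1.1].
* For equal parameters, $\varphi$ is surjective on cocentres after inverting $P_{W_0}$ [BDD]. It matches the simple modules of $J$ and of the specialised Hecke algebra exactly when $P_{W_0}$ does not vanish [Xi].

### 1.4 New results

**Theorem A.** *The map $\Phi$ extends to an isomorphism $\hat{\mathcal S}\to\hat{\mathcal J}$. Put $\omega=\tau\circ\Phi^{-1}$.*

1. *For the standard trace, and for any non-degenerate trace if $W$ is finite,*
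$$\Phi^{-1}(t_c)=\sum_b\eta_b\,\omega(t_ct_{b^t})\,\theta_b\theta_{d(b)}^\vee .$$
*Only finitely many terms are non-zero on any given element of $\mathcal S$.*
2. *For the standard trace, $P\,\omega(\mathcal J)\subseteq A$. All coefficients of $P\,\Phi^{-1}(t_c)$ in the standard basis lie in $A$.*
3. *If some $I_\lambda$ is empty, for instance if $\mathcal S=H$, then $P$ is the least common denominator of these coefficients over $R$.*

For finite $W$, the trace $\omega$ is $\sum_E\chi_E/c_E$, summed over the simple $\mathcal J_{\mathbb C}$-modules. In type A the $t_c$ are matrix units, so $\omega(t_ct_{b^t})=\delta_{b,c}/c_\chi$ and (1) is exactly (BN).

Part (1) and the finite case are short. The main new result is the affine case of (2). It gives the optimal exponent $N=1$ in Dawydiak's theorem, and it covers unequal parameters. We also extend the results of [BDD] and [Xi] to unequal parameters. Write $G(-)$ for the Grothendieck group of finite-dimensional modules.

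**Theorem B.** *Let $W$ be affine and put $\mathcal O=R[1/P]$.*

1. *The map $\varphi$ induces an isomorphism $H_{\mathcal O}/[H_{\mathcal O},H_{\mathcal O}]\to J_{\mathcal O}/[J_{\mathcal O},J_{\mathcal O}]$.*
2. *For $\zeta\in\mathbb C^\times$, the pull-back $\varphi^*:G(J_{\mathbb C})\to G(H|_{v=\zeta})$ is bijective if and only if $P(\zeta)\ne0$.*

To prove A(2), we first write $t_w\equiv\varphi(h)$ modulo commutators, with $h\in H_K$ (§5). We do not bound the denominators of $h$. Instead we show that the character values of $h$ have no denominators, and that this alone forces $P\tau(h)\in R$ (§6).

## 2. Lusztig's homomorphism

This section follows [Lu1]. Let $H_{\ge i}$ be the ideal spanned by the $C_x$ with $\mathbf a(x)\ge i$. We have a ring decomposition $J=\bigoplus J_i$, where $J_i$ is spanned by the $t_x$ with $\mathbf a(x)=i$. Let $1_i$ be the unit of $J_i$.

Identify the bimodule $H_{\ge i}/H_{>i}$ with $J_{i,A}$ by $C_x\leftrightarrow t_x$, and write the actions of $H$ with a dot. Taking the coefficient of $v'^{\,i}$ in P15, and using left–right symmetry, gives
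$$h\cdot(jj')=(h\cdot j)j',\qquad (jj')\cdot h=j(j'\cdot h).$$
By P9 the $i$-th component of $\varphi(h)$ is $\varphi_i(h)=h\cdot1_i$. Hence
$$h\cdot j=\varphi(h)j. \tag{2.1}$$

Put $D_i=\sum_{d\in\mathcal D,\,\mathbf a(d)=i}n_dC_d$ and $\Psi_i=\varphi_i(D_i)=1_i\cdot D_i$. If $\mathbf a(x)=i$, then $C_x\cdot1_i$ and $t_x\cdot D_i$ are both the class of $C_xD_i$. Therefore
$$\varphi_i(C_x)=t_x\Psi_i\ \text{ if }\mathbf a(x)=i,\qquad \varphi_i(C_x)=0\ \text{ if }\mathbf a(x)>i. \tag{2.2}$$
By the definition of $\gamma$, we have $\Psi_i\in v^i(1_i+v^{-1}J_i[v^{-1}])$. A geometric series inverts $\Psi_i$ in $\hat J_i$.

The $T_w$ and the $C_w$ span the same $\mathbb Z[v^{-1}]$-module, so they define the same completion $\hat H$. The degrees of the $h_{x,y,z}$ are bounded, so multiplication and $\varphi$ extend continuously. By (2.2), $\varphi$ is block triangular, with finitely many blocks and invertible diagonal blocks. This proves:

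**Lemma 2.1.** *The map $\varphi:\hat H\to\hat J$ is an isomorphism of topological rings.*

## 3. The inversion formula

Put $p_\lambda=\varphi(\varepsilon_\lambda)$. If $d\in\mathcal D$ has all of $I_\lambda$ as descents, then $\varepsilon_\lambda C_d=C_d$. Also, $C_{w_\lambda}H$ is spanned by the $C_z$ having all of $I_\lambda$ as left descents, and left descent sets are constant on right cells. With (2.1) this gives
$$p_\lambda e_\lambda=e_\lambda,\qquad e_\lambda p_\lambda=p_\lambda .$$
Hence $x\mapsto xe_\mu$ is a bijection $p_\lambda\hat Jp_\mu\to e_\lambda\hat Je_\mu$, with inverse $y\mapsto yp_\mu$. These bijections respect products.

For $c=(\lambda,w,\mu)$ and $b=(\lambda,z,\mu)$ we have $f_{c,d(b),b}=\pi_\mu^{-1}h_{w,d(z),z}$. Thus $\Phi(x)=\varphi(x)e_\mu$ on the block $\varepsilon_\lambda\hat H\varepsilon_\mu$ of $\hat{\mathcal S}$. So $\Phi$ is an isomorphism of completions, and
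$$\Phi^{-1}(t_{(\lambda,w,\mu)})=\varphi^{-1}(t_w)\,\varepsilon_\mu. \tag{3.1}$$

**Proof of A(1).** Let $h\in\mathcal S$. By (2.1), the coefficient of $\theta_{d(b)}$ in $h\theta_b$ equals the coefficient of $t_{d(b)}$ in $\Phi(h)t_b$. By P2, P5 and P13, the latter is $\eta_b$ times the coefficient of $t_{b^t}$ in $\Phi(h)$. So we have a finite sum
$$\Phi(h)=\sum_b\eta_b\,\theta^\vee_{d(b)}(h\theta_b)\,t_{b^t}.$$
Substituting it in $\tau(h\Phi^{-1}(t_c))=\omega(t_c\Phi(h))$ gives the formula. ∎

From now on $\tau$ is the standard trace, and $\omega$ also denotes the trace $\tau\circ\varphi^{-1}$ on $J$. By (3.1), $\omega(t_{(\lambda,w,\mu)})=\delta_{\lambda,\mu}\,\omega(t_w)$. The coefficient of $[(\lambda,x,\mu)]$ in (3.1) is
$$\tau\big(\varphi^{-1}(t_w)C_{w_\mu}T_{x^{-1}}\big)=\omega\big(t_w\,\varphi(C_{w_\mu}T_{x^{-1}})\big),$$
a finite $A$-linear combination of values $\omega(t_z)$. If $\lambda=\mu$, $I_\lambda=\emptyset$ and $x=1$, it equals $\omega(t_w)$. Since $R\cap\mathbb Z((v^{-1}))=A$, parts (2) and (3) of Theorem A follow from the next statement.

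**Theorem 3.1.** *The $R$-module generated by the $\omega(t_w)$, $w\in W$, is $P^{-1}R$.*

For finite $W$, the inclusion in $P^{-1}R$ is clear from $\omega=\sum_E\chi_E/c_E$. In §§4–6 we assume that $W$ is affine.

## 4. Preliminaries on affine Hecke algebras

Write $W=X\rtimes W_0$, where $X$ is the lattice of translations. Give $V=X\otimes\mathbb R$ a $W_0$-invariant inner product that is rational on $X$. Let $\alpha_s$ ($s\in S_0$) be the simple roots of $W_0$. For $M\subseteq S_0$, let $V_M$ be the span of the $\alpha_s$ with $s\in M$. For dominant $\nu\in V$, put $M_\nu=\{s\in S_0:\langle\nu,\alpha_s\rangle=0\}$.

We use the following facts about the Bernstein presentation [Lu3].

* There are elements $Y_\xi$ ($\xi\in X$) with $Y_\xi Y_{\xi'}=Y_{\xi+\xi'}$, and $Y_\xi=T_\xi$ for dominant $\xi$. They span a subalgebra $\mathcal A$. The $T_yY_\xi$ with $y\in W_0$ form a basis of $H$, and
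$$Y_\xi T_y\in T_yY_{y^{-1}\xi}+\sum_{y'<y}T_{y'}\mathcal A. \tag{4.1}$$
* $H$ is a finite module over its centre $Z=\mathcal A^{W_0}$, which is a finitely generated $A$-algebra.
* The $T_yY_\xi$ with $y\in W_M$ span a subalgebra $\mathcal H_M$. If $\xi\perp V_M$, then $Y_\xi$ is central in $\mathcal H_M$.
* Let $\rho$ be a character of $X/(X\cap V_M)$. Any $\mathcal H_M$-module $\sigma$ has a twist $\sigma_\rho$, on which $T_yY_\xi$ acts as $\rho(\xi)\sigma(T_yY_\xi)$.

Write $\operatorname{Ind}\sigma=H\otimes_{\mathcal H_M}\sigma$. By (4.1), it has an $\mathcal A$-stable filtration with layers $T_y\otimes\sigma$, for $y$ minimal in $yW_M$, beginning with $1\otimes\sigma$. On the layer of $y$, the element $Y_\xi$ acts as $\sigma(Y_{y^{-1}\xi})$. The same holds for induction from $\mathcal H_{M'}$ to $\mathcal H_M$.

An element of $Z$ acts in the same way on both sides of $H_{\ge i}/H_{>i}$, so $\varphi(Z)$ is central in $J_A$. Since $Z$ is noetherian, (2.1) shows that $J_A$ is a finite $\varphi(Z)$-module. In particular $J$ is a finitely generated ring, and
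$$\text{every element of }J\text{ is integral over }\varphi(Z). \tag{4.2}$$

Part (a) of the next lemma is an argument of Lusztig [Lu1].

**Lemma 4.1.** *Let $F$ be an algebraically closed field that is an $R$-algebra.*

(a) *The class of a finite-dimensional $H_F$-module $N$ is an integer combination of classes $[\varphi^*E]$. Here each $E$ is a simple $J_F$-module on which $Z$ acts by a central character occurring in $N$. If $H_{\ge i}N=0$, only modules over the $J_k$ with $k<i$ are needed.*

(b) *If $\varphi^*:G(J_F)\to G(H_F)$ is injective, then $J_F=\varphi(H_F)+[J_F,J_F]$.*

*Proof.* (a) We may assume that $N$ is simple. Let $i$ be maximal with $H_{\ge i}N\neq0$. Then $\tilde N=(H_{\ge i}/H_{>i})\otimes_HN$ is a finite-dimensional $J_{i,F}$-module. The algebra $H$ acts on it through $\varphi$, with the central character of $N$.

The multiplication map $\tilde N\to N$ is onto. Its kernel is killed by every $y\in H_{\ge i}$, because $y\sum x_k\otimes m_k=y\otimes\sum x_km_k$. Now use induction on $i$.

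(b) Suppose that $\Psi_i$ generates a proper two-sided ideal of $J_{i,F}$. The quotient is finite over $Z_F$, so it has a finite-dimensional simple module $E$. By (2.2), $H_{\ge i}$ kills $\varphi^*E$. Then (a) contradicts injectivity.

Hence $J_{i,F}$ is spanned by elements $x\Psi_iy$. Modulo commutators $x\Psi_iy\equiv yx\Psi_i$, and by (2.2) this lies in $\varphi(H_F)+\sum_{k>i}J_{k,F}$. Use descending induction on $i$. ∎

## 5. Surjectivity on cocentres

**Proposition 5.1.** $J_K=\varphi(H_K)+[J_K,J_K]$.

For equal parameters this follows from [BDD], and a reader interested only in that case may go on to §6.

Let $F$ be an algebraic closure of $K$. Extend $\deg$ to $F$ so that $-\deg$ is a valuation, and choose compatible powers $v^r$ for $r\in\mathbb Q$. In this section, modules are finite-dimensional and over $F$ unless stated otherwise. Put $\mathbb T^M=\operatorname{Hom}(X/(X\cap V_M),F^\times)$.

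We use two results that hold for arbitrary non-zero complex parameters. They apply here because $F\cong\mathbb C$ as a field.

* **Weyl invariance** [CH1, §4.2]. If $y\in W_0$ maps the $\alpha_s$ ($s\in M$) to simple roots, then $[\operatorname{Ind}\sigma]=[\operatorname{Ind}y\sigma]$ for every $\mathcal H_M$-module $\sigma$.
* **Trace Paley–Wiener theorem** [CH1, Theorem 1.3(2)]. Let $f:G(H_F)\to F$ be additive. Suppose that $\rho\mapsto f(\operatorname{Ind}\sigma_\rho)$ is regular on $\mathbb T^M$ for all $M$ and all $\mathcal H_M$-modules $\sigma$. Then there is $h\in H_F$ with $f(N)=\chi_N(h)$ for all $N$.

### 5.1 Tempered modules

If $\kappa:X\to F^\times$ is a weight of $\mathcal A$ on a module, its *exponent* is the rational vector $e\in V$ with $\langle e,\xi\rangle=\deg\kappa(\xi)$. Consider the mutually polar cones
$$V_M^+=\{e:\langle e,\alpha_s\rangle\ge0\text{ for all }s\in M\},\qquad V_M^-=-\sum_{s\in M}\mathbb R_{\ge0}\,\alpha_s .$$
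An $\mathcal H_M$-module is *tempered* if its exponents lie in $V_M^-$.

Call $\rho\in\mathbb T^M$ *unitary* if all its values have degree $0$. The unitary points are Zariski dense. For rational $\nu\perp V_M$, let $v^\nu\in\mathbb T^M$ be the character $\xi\mapsto v^{\langle\nu,\xi\rangle}$.

Unitary twists preserve temperedness. So does induction, because minimal coset representatives send the relevant simple roots to positive roots.

An $H_F$-module is tempered if and only if the matrix entries of all the $T_w$ have bounded degree. Indeed, $T_w=gY_\xi g'$ with $\xi$ dominant and $g,g'$ in a fixed finite set. The dominant $\xi$ form a finitely generated commutative monoid. By Cayley–Hamilton, the powers of a matrix are bounded exactly when its eigenvalues have degree $\le0$.

Thus $\hat H$ acts on a tempered module after completing the field. The same holds over valued extensions of $F$.

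Fix $j\in J$. For a tempered $H$-module $N$, put $\Theta(N)=\operatorname{tr}(\varphi^{-1}(j),N)$.

**Lemma 5.2.** *For each tempered $\mathcal H_M$-module $\sigma$ there is a regular function $\Theta_\sigma$ on $\mathbb T^M$ such that $\Theta_\sigma(u)=\Theta(\operatorname{Ind}\sigma_u)$ for all unitary $u$.*

*Proof.* Let $B=F[\mathbb T^M]$. Define the degree of an element of $B$ as the maximal degree of its coefficients. Extend this to an algebraic closure $F'$ of $\operatorname{Frac}B$. The tautological character $\rho:X\to B^\times$ is unitary. So $N=\operatorname{Ind}\sigma_\rho$ is free over $B$ and tempered over $F'$.

Let $N'$ be a composition factor of $N_{F'}$. It stays simple over the completion of $F'$, where $J$ acts on it through $\varphi^{-1}$. Exactly one $1_i$ acts as the identity, and the others act as zero. By (2.2), $H_{>i}$ acts as zero and $D_i$ acts invertibly. Moreover $t_x$ acts as $C_xD_i^{-1}$ if $\mathbf a(x)=i$, and as zero otherwise.

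So the action of $J$ is defined over $F'$, by a rule that commutes with $\operatorname{Aut}(F'/\operatorname{Frac}B)$. This group permutes the composition factors and preserves their multiplicities. Hence $\Theta(N_{F'})\in\operatorname{Frac}B$.

The eigenvalues of $Z$ on $N$ are integral over $B$. By (4.2), so are those of $j$. Since $B$ is normal, $\Theta_\sigma:=\Theta(N_{F'})$ lies in $B$.

Finally, if $\varphi^{-1}(j)=\sum a_xT_x$, then $\sum a_x\chi_N(T_x)$ converges to $\Theta_\sigma$. Evaluation at a unitary point does not raise degrees, so it commutes with this sum. ∎

### 5.2 Standard modules

Fix $M$. For rational $\nu\in V_M^+$, put $M'=\{s\in M:\langle\nu,\alpha_s\rangle=0\}$. A *standard* $\mathcal H_M$-module with parameter $\nu$ is one induced from $\sigma_{v^\nu}$, where $\sigma$ is a simple tempered $\mathcal H_{M'}$-module.

The next lemma is a form of the Langlands classification (compare [Ev]). We include the proof because our absolute value is non-archimedean.

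**Lemma 5.3.** *The standard modules, indexed by the pairs $(\nu,\sigma)$, form a basis of $G(\mathcal H_{M,F})$.*

*Proof.* For $e\in V$, let $e^+$ be the nearest point of $V_M^+$. Then $\langle e,\mu\rangle\le\langle e^+,\mu\rangle$ for $\mu\in V_M^+$, with equality for $\mu=e^+$. Moreover, $e^+=\nu$ if and only if $e\in\nu+V_{M'}^-$. In particular $e^+$ is rational when $e$ is.

Consider a standard module with parameter $\nu$. Its exponents on the layer of $y$ lie in $y\nu+V_M^-$. For $y=1$ they satisfy $e^+=\nu$. For $y\ne1$ we have $|e^+|^2\le\langle y\nu,e^+\rangle$ and $y\nu\notin V_M^+$, so $|e^+|<|\nu|$.

For any module $N$, let $N[\nu]$ be the sum of the generalised weight spaces with exponents in $\nu+V_{M'}$. This defines an exact functor to $\mathcal H_{M'}$-modules, because the $Y_\xi$ with $\xi\perp V_{M'}$ are central in $\mathcal H_{M'}$. An exponent $e$ of $N[\nu]$ satisfies $|\nu|^2=\langle e,\nu\rangle\le\langle e^+,\nu\rangle$. So $|e^+|\le|\nu|$ forces $e^+=\nu$.

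*Independence.* In a linear relation, take a parameter $\nu$ of maximal norm. The functor $N\mapsto N[\nu]$ sends the standard module of $(\nu,\sigma)$ to $\sigma_{v^\nu}$, and kills the terms with other parameters. So the coefficients with parameter $\nu$ vanish.

*Spanning.* Let $N$ be simple, and choose $\nu=e^+$ of maximal norm among its exponents $e$. A simple submodule of $N[\nu]$ has the form $\sigma_{v^\nu}$ with $\sigma$ tempered. The corresponding standard module maps onto $N$, injectively on its first layer. So all exponents of the kernel satisfy $|e^+|<|\nu|$. All weights stay in one finite $W_M$-orbit, so induction on $|\nu|$ terminates. ∎

### 5.3 Proof of Proposition 5.1

Define $f:G(H_F)\to F$ on the standard basis by $f(\operatorname{Ind}\sigma_{v^\nu})=\Theta_\sigma(v^\nu)$. We claim that
$$f(\operatorname{Ind}\sigma_\rho)=\Theta_\sigma(\rho) \tag{5.1}$$
for every $M$, every tempered $\mathcal H_M$-module $\sigma$ and every $\rho\in\mathbb T^M$.

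Write $\rho=uv^\nu$ with $u$ unitary and $\nu\perp V_M$. Choose $y\in W_0$ that makes a generic point of $V_M^\perp$ close to $\nu$ dominant, with $y$ minimal in $yW_M$. Then $y\nu$ is dominant, and $y$ maps the $\alpha_s$ ($s\in M$) to simple roots. Weyl invariance gives $\Theta_\sigma(\rho')=\Theta_{y\sigma}(y\rho')$ for unitary $\rho'$, hence for all $\rho'$. We may therefore assume that $\nu$ is dominant, so that $M\subseteq M_\nu$.

Let $\sigma^k$ be the composition factors of the tempered $\mathcal H_{M_\nu}$-module induced from $\sigma_u$. For $\rho'\in\mathbb T^{M_\nu}$ we have
$$[\operatorname{Ind}\sigma_{u\rho'}]=\sum_k[\operatorname{Ind}\sigma^k_{\rho'}].$$
So $\Theta_\sigma(u\rho')=\sum_k\Theta_{\sigma^k}(\rho')$ for unitary $\rho'$, hence for all $\rho'$. Taking $\rho'=v^\nu$ proves (5.1).

By (5.1) and Lemma 5.3 for each $\mathcal H_M$, the form $f$ satisfies the hypothesis of the trace Paley–Wiener theorem. So there is $h\in H_F$ with $\chi_N(h)=\Theta(N)$ for all tempered $N$.

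Let $E$ be a finite-dimensional $J_{\mathbb C}$-module. The coefficients of the $\varphi(T_w)$ have bounded degree, so $\varphi^*E_F$ is tempered. By continuity, $\varphi^{-1}(j)$ acts on it as $j$. Hence $\chi_E(\varphi(h)-j)=0$.

Write $\varphi(h)-j=\sum a_kj_k$ with $j_k\in J_{\mathbb C}$ and with the $a_k\in F$ linearly independent over $\mathbb C$. Each $j_k$ has trace zero on every such $E$. Since $J$ is finitely generated, any finite-dimensional $J_F$-module is defined over a finitely generated $\mathbb C$-subalgebra of $F$. By the Nullstellensatz, $j_k$ has trace zero on it too.

We have shown that for every $j\in J$ there is $h\in H_F$ with $\chi_E(j)=\chi_E(\varphi(h))$ for all finite-dimensional $J_F$-modules $E$. By linear independence of irreducible characters, $\varphi^*$ is injective on $G(J_F)$. Lemma 4.1(b) gives the proposition over $F$, and it descends to $K$ by linear algebra. ∎

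## 6. Integral character values bound the denominator of the trace

A *lattice* is an $H_{R'}$-module that is free of finite rank over $R'=R[z_1^{\pm1},\dots,z_k^{\pm1}]$, for some $k\ge0$. Call $h\in H_K$ *integral* if $\chi_N(h)\in R'$ for every lattice $N$ over every such $R'$. This depends only on $h$ modulo commutators.

**Lemma 6.1.** *If $h\in H_K$ and $\varphi(h)\equiv t_w$ modulo $[J_K,J_K]$, then $h$ is integral.*

*Proof.* Apply Lemma 4.1(a) to a lattice $N$, over an algebraic closure of $\operatorname{Frac}R'$. It shows that $\chi_N(h)$ is an integer combination of values $\chi_E(t_w)$, where $Z$ acts on each $E$ by scalars integral over $R'$. By (4.2), $\chi_N(h)$ is integral over $R'$. It lies in $\operatorname{Frac}R'$, hence in $R'$. ∎

**Theorem 6.2.** *If $h\in H_K$ is integral, then $P\tau(h)\in R$.*

The proof has three steps.

### Step 1: a spanning set of the cocentre

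Call $w\in W$ *special* if $w=ux$ where, for some $I\subsetneq S$:

* $u\in W_I$;
* $x$ is minimal in $W_IxW_I$, and $xIx^{-1}=I$;
* $\ell(x^n)=n\ell(x)$ for all $n\ge1$.

He and Nie proved that every element of $W$ can be carried to a special element by successive conjugations by simple reflections, none of which increases the length [HN; He, Theorem 2.3].

If $\ell(sws)=\ell(w)$, then $T_{sws}$ is conjugate to $T_w$. If $\ell(sws)<\ell(w)$, then modulo commutators
$$T_w\equiv T_{sws}+(v^{L(s)}-v^{-L(s)})T_{sw}.$$
By induction on length, the $T_w$ with $w$ special span $H/[H,H]$.

Let $w=ux$ be special. Choose $n\ge1$ such that $x^n$ is a translation $\xi$ that centralises $I$. Let $\nu_w$, the Newton point of $w$, be the dominant conjugate of $\xi/n$. If $\nu_w=0$, then $x=1$ and $w\in W_I$. If $\nu_w\ne0$, then $w\neq1$, so $\tau(T_w)=0$.

We have $T_w=T_uT_x$ and $T_x^n=T_\xi$. Also $T_xT_sT_x^{-1}=T_{xsx^{-1}}$ for $s\in I$. Hence $T_w^n=bT_\xi$ with $b\in H_I$, and $T_\xi$ commutes with both $b$ and $T_w$.

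All $W_0$-conjugates of $\xi$ have the same length, so $T_\xi$ is conjugate to $Y_{n\nu_w}$ by a unit of $H$. Conjugating $T_w$ and $b$ by this unit gives elements $g_w,b_w\in H$ with
$$g_w^{\,n}=b_wY_{n\nu_w}. \tag{6.1}$$
Both commute with $Y_{n\nu_w}$. Since $H_I$ has finite rank, $b_w$ satisfies a monic polynomial over $A$.

We claim that $g_w\in\mathcal H_{M_{\nu_w}}$. Write $g_w=\sum_yT_ya_y$ with $a_y\in\mathcal A$. The terms with $y\in W_{M_{\nu_w}}$ commute with $Y_{n\nu_w}$. Suppose there are other non-zero terms, and take $y$ of maximal length among them. By (4.1), the coefficient of $T_y$ in $[Y_{n\nu_w},g_w]$ is $(Y_{ny^{-1}\nu_w}-Y_{n\nu_w})a_y\ne0$. This contradiction proves the claim.

### Step 2: the Newton components of an integral element are integral

Here we adapt the leading-term method of Ciubotaru and He [CH2]. Let $h$ be integral. Modulo commutators, write it as a finite sum $\sum_\nu h_\nu$, where $h_\nu$ is a $K$-combination of the $T_w$ with $w$ special and $\nu_w=\nu$.

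Let $\nu\ne0$ have maximal norm among the indices that occur, and put $M=M_\nu$. Choose an integer $m>0$ with $m\langle\nu,X\rangle\subseteq\mathbb Z$ and $m|\nu|^2\in\mathbb Z$. Let $N$ be a lattice over $R'$, let $z$ be a new variable, and put
$$N'=\operatorname{Ind}\big((N|_{\mathcal H_M})_\rho\big),\qquad \rho(\xi)=z^{m\langle\nu,\xi\rangle}.$$
This is a lattice over $R'[z^{\pm1}]$. We claim that
$$\chi_N(h_\nu)=\text{the coefficient of }z^{m|\nu|^2}\text{ in }\chi_{N'}(h). \tag{6.2}$$

Call the elements of an algebraic closure of $\operatorname{Frac}R'$ *constants*. Let $w$ be one of the special elements that occur. On the layer of $y$ in $N'$, the eigenvalues of $Y_{n\nu_w}$ are constants times $z^{mn\langle y\nu,\nu_w\rangle}$. The eigenvalues of $b_w$ are constants. By (6.1), every eigenvalue of $g_w$ on $N'$ is therefore a constant times $z^{m\langle y\nu,\nu_w\rangle}$ for some $y$.

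Since $|\nu_w|\le|\nu|$ and both vectors are dominant, we have $\langle y\nu,\nu_w\rangle<|\nu|^2$ unless $\nu_w=\nu$ and $y=1$. So if $\nu_w\neq\nu$, then $T_w$ contributes nothing to the coefficient in (6.2).

If $\nu_w=\nu$, then $g_w$ and $b_w$ lie in $\mathcal H_M$, so they preserve $1\otimes N$. On the quotient, the eigenvalues of $g_w$ involve only smaller powers of $z$. On $1\otimes N$, they are all constants times $z^{m|\nu|^2}$. Setting $z=1$ shows that the trace on $1\otimes N$ is
$$\chi_N(g_w)\,z^{m|\nu|^2}=\chi_N(T_w)\,z^{m|\nu|^2}.$$
This proves (6.2).

Since $\chi_{N'}(h)\in R'[z^{\pm1}]$, it follows that $h_\nu$ is integral. Subtract $h_\nu$ and repeat. We conclude that
$$h_0\text{ is integral},\qquad h_0\in\sum_{I\subsetneq S}H_{I,K},\qquad \tau(h)=\tau(h_0). \tag{6.3}$$

### Step 3: interpolating τ on all finite parabolic subalgebras at once

We construct finitely many lattices $N_k$ over $R$ and scalars $a_k\in P^{-1}R$ such that
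$$\tau=\sum_ka_k\chi_{N_k}\quad\text{on }H_I,\text{ for every }I\subsetneq S. \tag{6.4}$$

By Tits' deformation theorem, specialisation at $v=1$ is a bijection $\chi\mapsto\chi^1$ from $\operatorname{Irr}H_{I,K}$ to $\operatorname{Irr}W_I$. Extend it $K$-linearly to an isomorphism $\Delta_I$ from traces on $H_{I,K}$ to $K$-valued class functions on $W_I$. These maps commute with restriction to standard parabolic subgroups, and with isomorphisms of weighted Coxeter systems. Put
$$f_I=\Delta_I(\tau)=\sum_\chi c_\chi^{-1}\chi^1:\ W_I\to P^{-1}R.$$

*The $f_I$ agree on $W$-conjugate elements.* Let $u\in W_I$ and $u'=yuy^{-1}\in W_{I'}$. After conjugating $u$ in $W_I$ and $u'$ in $W_{I'}$, we may assume that $y$ is minimal in $W_{I'}yW_I$. By Kilmoyer's theorem [GP, §2.1], $u$ lies in $W_{I''}$, where $I''=I\cap y^{-1}I'y$. Conjugation by $y$ maps $I''$ into $I'$ and preserves weights. Hence
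$$f_I(u)=f_{I''}(u)=f_{yI''y^{-1}}(u')=f_{I'}(u').$$
So the $f_I$ define one function $f$ on finitely many conjugacy classes of $W$.

*These classes stay distinct in a finite quotient $W/rX$.* Elements $\xi y$ and $\xi'y'$ of $X\rtimes W_0$ are conjugate if and only if some $g\in W_0$ satisfies
$$gyg^{-1}=y'\quad\text{and}\quad g\xi-\xi'\in(1-y')X.$$
In $W/rX$ the criterion is the same, with $(1-y')X+rX$ in place of $(1-y')X$. The group $X/(1-y')X$ is finitely generated abelian, hence residually finite. So a sufficiently divisible $r$ works.

Extend $f$ by zero to a class function on $W/rX$. It is then a combination of characters of $W/rX$ with coefficients in $P^{-1}R$. By Lemma 4.1(a) at $v=1$, each of these characters is an integer combination of specialised characters of lattices $\varphi^*(E\otimes R)$, where $E$ is a simple $J_{\mathbb C}$-module. This gives $N_k$ and $a_k\in P^{-1}R$ with
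$$\Delta_I\Big(\sum_k a_k\chi_{N_k}|_{H_I}\Big)=f_I\quad\text{for all }I\subsetneq S.$$
Since $\Delta_I$ is injective, (6.4) holds.

By (6.3) and (6.4),
$$\tau(h)=\tau(h_0)=\sum_ka_k\chi_{N_k}(h_0)\in P^{-1}R.$$
This proves Theorem 6.2. ∎

## 7. Proofs of the main theorems

### Proof of Theorem 3.1, and hence of Theorem A

Let $W$ be affine. By Proposition 5.1, $t_w\equiv\varphi(h)$ modulo commutators for some $h\in H_K$. As $\omega$ is a trace, $\omega(t_w)=\tau(h)$. By Lemma 6.1 and Theorem 6.2, this lies in $P^{-1}R$. The finite case was noted in §3.

For the reverse inclusion, let $W$ be finite or affine. Let $W_I$ be finite, and let $e\in H_{I,K}$ be a primitive idempotent belonging to $\chi$. Then $p=\varphi(e)$ is an idempotent of $J_{\mathbb C}\otimes K$, and $\omega(p)=\tau(e)=1/c_\chi$.

Differentiate $p^2=p$ with respect to $v$. This gives $p'=p'p+pp'$ and $pp'p=0$, so $p'=[[p',p],p]$. The class of $p$ in $(J_{\mathbb C}/[J_{\mathbb C},J_{\mathbb C}])\otimes K$ thus has derivative zero. It is therefore the class of an element of $J_{\mathbb C}$.

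Hence $1/c_\chi$ is a $\mathbb C$-linear combination of the $\omega(t_w)$. Since $R$ is a principal ideal domain, the elements $1/c_\chi$ generate $P^{-1}R$. ∎

### Proof of Theorem B

(1) We use the standard resolution by parabolic subalgebras (compare [OS]). Consider the complex of bimodules $\bigoplus_{I\subseteq S}H\otimes_{H_I}H$, graded by $|I|$, with the natural projections and Koszul signs.

The summand of $I$ is free as a left module on the elements $1\otimes T_y$, with $y$ minimal in $W_Iy$. Filter the complex by $\ell(y)$. The graded piece belonging to $y$ is $H$ tensored with the augmented cochain complex of the simplex on $\{s:sy>y\}$. This set is non-empty because $W$ is infinite. So the complex is exact. It is a bounded complex of free right modules, so it stays exact after applying $-\otimes_HN$.

For $I\ne S$, the algebra $H_{I,\mathcal O}$ is a product of matrix algebras over $\mathcal O$, because its Schur elements are units. Hence every $\mathcal O$-free $H_{\mathcal O}$-module $N$ has a finite projective resolution by sums of the modules $H\otimes_{H_I}N$. As $H_{\mathcal O}$ is noetherian, an endomorphism of a finitely generated such module has a Hattori–Stallings trace in the cocentre of $H_{\mathcal O}$. This trace vanishes on commutators and is additive in exact sequences [Ba].

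For $j\in J_{\mathcal O}$, let $\beta(j)$ be the Hattori–Stallings trace of right multiplication by $j$ on the left $H_{\mathcal O}$-module $J_{\mathcal O}$. Put $\varphi'(h)=\sum_i1_i\cdot h$. Then $\varphi'$ is $\varphi$ conjugated by the anti-involutions $C_x\mapsto C_{x^{-1}}$ and $t_x\mapsto t_{x^{-1}}$.

Right multiplication by $h$ on $H_{\mathcal O}$ has trace $h$. On the layers $H_{\ge i}/H_{>i}$ it induces right multiplication by $\varphi'(h)$. By additivity, $\beta\varphi'$ is the identity of the cocentre of $H_{\mathcal O}$.

The cokernel of $\varphi'$ on cocentres is therefore a direct summand of the free $\mathcal O$-module $(J_{\mathbb C}/[J_{\mathbb C},J_{\mathbb C}])\otimes\mathcal O$. It is a torsion module by Proposition 5.1, so it is zero. Thus $\varphi'$, and hence $\varphi$, is bijective on cocentres.

(2) By Lemma 4.1(a), $\varphi^*$ is always surjective. If $P(\zeta)\ne0$, then by (1) the irreducible characters of $J_{\mathbb C}$ stay linearly independent on $H|_{v=\zeta}$. So $\varphi^*$ is injective.

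Suppose that $P$ vanishes to order $k>0$ at $\zeta$. By Theorem 3.1, the value of $(v-\zeta)^k\omega$ at $\zeta$ is a non-zero trace on $J_{\mathbb C}$. It vanishes on the image of $H|_{v=\zeta}$, because $\omega\circ\varphi=\tau$ has no poles. So $\varphi$ is not surjective on cocentres at $\zeta$. By Lemma 4.1(b), $\varphi^*$ is not injective. ∎

**Remark.** Theorem A(2) and (3) for Hecke algebras pass to extended affine Weyl groups, since $\varphi^{-1}(t_{wg})=\varphi^{-1}(t_w)T_g$ when $g$ has length zero. For a product of affine Weyl groups, $\varphi^{-1}$ is the tensor product of the maps for the factors. So $N=1$ holds in the full generality of [Da1].
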